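\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\Sg{\Sigma}
\def\T{{\cal T}}
\def\Hs{{\cal H}_{st}(2n)}
\def\hb{\hfill\vrule height0.18cm width0.14cm}
\def\hd#1{\medskip\noindent{\bf #1}}

\title{Star-shaped $C^1$ hypersurfaces in ${\bf R}^{2n}$ with exactly three closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Every compact star-shaped hypersurface in $\R^{2n}$ is conjectured to carry at least $n$ geometrically distinct closed characteristics. We show that this is false in the class $C^1$ for every $n\ge4$, by constructing a star-shaped hypersurface with exactly three of them. It is $C^\infty$ outside one point, twice differentiable everywhere, and arbitrarily $C^0$-close to the round sphere. For every free linear symmetry $P$ of order $k\ge2$ we also construct a P-cyclic symmetric example with exactly $2^k+k$ closed characteristics, exactly two of which are P-cyclic symmetric. The examples depend on the non-uniqueness of characteristics at the singular points. They do not settle the conjecture for $C^2$ hypersurfaces or for convex ones.}
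\end{abstract}

\section{Introduction and main results}

This paper concerns the least possible number of closed characteristics on a star-shaped hypersurface of class $C^1$. For $n\ge2$, let $\Hs$ be the set of compact $C^1$ hypersurfaces $\Sg\subset\R^{2n}=\C^n$ which meet every ray from the origin exactly once and transversally. For $y\in\Sg$, let $N_\Sg(y)$ be the normal vector with $N_\Sg(y)\cdot y=1$, and let $J$ be multiplication by $\sqrt{-1}$. A {\it closed characteristic} on $\Sg$ is a pair $(\tau,y)$, where $\tau>0$ and $y:\R\to\Sg$ is a $C^1$ solution of
\begin{equation}\label{1.1}
\dot y(t)=JN_\Sg(y(t)),\qquad y(t+\tau)=y(t),\qquad\forall\,t\in\R.
\end{equation}
As usual, $(\tau,y)$ and $(\sigma,z)$ are {\it geometrically distinct} if $y(\R)\ne z(\R)$, and $\T(\Sg)$ denotes the set of geometrically distinct closed characteristics on $\Sg$.

Let $P$ be a symplectic orthogonal matrix with $P^k=I_{2n}$ and $\ker(P^l-I_{2n})=0$ for $1\le l<k$. We call $\Sg$ {\it P-cyclic symmetric} if $P\Sg=\Sg$, and we call $(\tau,y)$ {\it P-cyclic symmetric} if $Py(\R)=y(\R)$.

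The multiplicity conjecture asserts that
\begin{equation}\label{1.2}
{}^\#\T(\Sg)\ge n
\end{equation}
for every compact star-shaped hypersurface $\Sg$. The existence of one closed characteristic was proved in 1978 by P. Rabinowitz \cite{Rab} for star-shaped $C^1$ hypersurfaces and by A. Weinstein \cite{Wei} for convex ones. In the book of I. Ekeland \cite{Eke}, the bound (\ref{1.2}) is conjectured for convex $C^1$ hypersurfaces.

The progress on (\ref{1.2}) has required more regularity. For strictly convex hypersurfaces, Y. Long and C. Zhu \cite{LoZ} obtained the bound $[\frac n2]+1$, and (\ref{1.2}) was proved for $n=3$ in \cite{WHL} and for $n=4$ in \cite{Wan}. C. Liu, Y. Long and C. Zhu \cite{LLZ} proved it for centrally symmetric convex hypersurfaces, and H. Liu \cite{Liu} for P-cyclic symmetric convex ones. E. \c Cineli, V. Ginzburg and B. G\"urel \cite{CGG} then established it for all smooth dynamically convex hypersurfaces. Without convexity, (\ref{1.2}) is known for smooth hypersurfaces in $\R^4$ (cf. \cite{CGH}, \cite{GHHM}). In higher dimensions there are results under pinching, index or non-degeneracy conditions (cf. \cite{BLMR}, \cite{DLLW}, \cite{FaZ}).

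The introduction of \cite{CGG} points out that its methods do not reach the class $C^1$, and suggests that the multiplicity bound may fail there in higher dimensions. As far as we know, no star-shaped hypersurface violating (\ref{1.2}) has been constructed before. We show that a single point of lower regularity is enough to violate it.

\hd{Theorem 1.1.} {\it For every $n\ge4$ and $\epsilon>0$ there exists $\Sg\in\Hs$, contained in the shell $\{1-\epsilon<|z|<1+\epsilon\}$, such that
$$ {}^\#\T(\Sg)=3. $$
The hypersurface $\Sg$ is $C^\infty$ outside one point $v$, and $N_\Sg$ is differentiable at every point. Two of the closed characteristics are simple closed curves which meet only at $v$, and the third is their union.}

\medskip
The construction can be made equivariant.

\hd{Theorem 1.2.} {\it Let $n\ge4$, $k\ge2$, $\epsilon>0$, and let $P$ be as above. There exists a P-cyclic symmetric $\Sg\in\Hs$, contained in the same shell, such that ${}^\#\T(\Sg)=2^k+k$. It is $C^\infty$ outside $k$ points, and $N_\Sg$ is differentiable at every point.}

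\hd{Theorem 1.3.} {\it The hypersurface in Theorem 1.2 can be chosen so that exactly two of its closed characteristics are P-cyclic symmetric.}

\hd{Remark 1.4.} (i) In Theorem 1.1, solutions of (\ref{1.1}) branch at $v$, and the two loops can be concatenated in any order. Hence there are infinitely many prime periodic solutions up to time shift, although they have only three images. We therefore disprove (\ref{1.2}) for the standard notion of geometric distinctness, used for instance in \cite{Liu}. We do not disprove the variant which counts prime parametrized orbits, as \cite{CGG} does. For $C^2$ hypersurfaces the two counts agree, and we do not decide the conjecture there. Nor do we obtain a convex example. What Theorem 1.1 shows is that no argument valid for all star-shaped $C^1$ hypersurfaces, or even for all twice differentiable ones, can produce more than three geometrically distinct closed characteristics when $n\ge4$.

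(ii) The number in Theorem 1.2 does not depend on $n$. So for $n>2^k+k$, the bound of Theorem 1.1 of \cite{Liu} does not extend to P-cyclic symmetric hypersurfaces in $\Hs$. M. Abreu, H. Liu and L. Macarini \cite{ALM} asked whether a P-cyclic symmetric star-shaped hypersurface always has $n$ symmetric closed characteristics. Theorem 1.3 answers the $C^1$ version of this question negatively for every $P$, including $P=-I_{2n}$.

(iii) We start from an ellipsoid whose $n$ periods are pairwise incommensurable but are all positive integer combinations of $1$ and $\sqrt2$. By collapsing isotropic sets, we identify its $n$ closed characteristics with $n$ different words in two loops. The idea of reducing a count by collapsing an isotropic set comes from the $C^0$ counterexample to the Arnold conjecture of L. Buhovsky, V. Humili\`ere and S. Seyfaddini \cite{BHS}; see also \cite{BuO}. There an invariant tree is collapsed by a homeomorphism. Here the collapsed set is not invariant, and the limit has to be a $C^1$ hypersurface.

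\medskip
Section 2 collects the facts on isotropic embeddings that we use, together with a cut-off lemma. In Section 3 we construct an isotropic cone which meets all closed characteristics of the ellipsoid and returns to itself only in a prescribed way. In Section 4 we modify the ellipsoid inside a flow box around this cone and prove the three theorems.

From now on $n\ge4$. We allow $k=1$ and $P=I_{2n}$, which is the case of Theorem 1.1, and we write $G$ for the group generated by $P$. We put $\lambda_0=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$ and $\omega_0=d\lambda_0$. The vector $JN_\Sg$ spans the kernel of $\omega_0|_\Sg$, and $\lambda_0(JN_\Sg)>0$. On a symplectic manifold $(D,\omega)$, the Hamiltonian vector field of $f$ is defined by $\iota_{X_f}\omega=df$. The symbol ${}^\#A$ is the cardinality of $A$, and $[a]$ is the integer part of $a$.

\section{Isotropic embeddings and Hamiltonian cut-offs}

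Let $({\cal M},\xi)$ be a contact manifold of dimension $2n-1$. An embedding $f:\Lambda\to{\cal M}$ is {\it isotropic} if $df$ takes values in $\xi$. A {\it formal isotropic embedding} is an embedding $f$ together with a homotopy of injective bundle maps over $f$, from $df$ to a map whose image in each fiber is an isotropic subspace of $\xi$. The next statement combines Gromov's $h$-principle for subcritical isotropic embeddings with the isotropic isotopy extension theorem.

\hd{Lemma 2.1.} (cf. \cite{Gro}, Theorem 7.11 of \cite{CiE}, Theorem 2.6.2 of \cite{Gei}) {\it Let $\dim\Lambda<n-1$, and let $f_0,f_1:\Lambda\to{\cal M}$ be proper isotropic embeddings. Suppose that they are joined by a path of formal isotropic embeddings which is constant outside a compact subset of $\Lambda$. Then $f_1=\psi\circ f_0$ for a compactly supported contactomorphism $\psi$.}

\hd{Corollary 2.2.} {\it Let $\Sg_0$ be a contact sphere of dimension $2n-1\ge7$.

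(i) Any two isotropic embeddings into $\Sg_0$ of a finite disjoint union of closed discs of dimension $d\le2$ differ by a contactomorphism.

(ii) Let $\Pi\subset\Sg_0$ be finite, and let $\Lambda$ be a finite disjoint union of intervals. Any two proper isotropic embeddings $\Lambda\to\Sg_0\setminus\Pi$ which agree outside a compact set differ by a contactomorphism with compact support in $\Sg_0\setminus\Pi$.}

\hd{Proof.} In both cases the embeddings are smoothly isotopic. In (ii) the isotopy can be taken constant outside a compact set, because $\Sg_0\setminus\Pi$ is simply connected and has dimension at least $7$.

The formal data over such an isotopy are sections of a bundle. Its fiber is the homotopy fiber of
$$U(n-1)/U(n-1-d)\longrightarrow O(2n-1)/O(2n-1-d).$$
The source of this map is connected and the target is simply connected, so the fiber is connected. This suffices in (i), since discs are contractible. For $d=1$ the map is the inclusion $S^{2n-3}\subset S^{2n-2}$, whose homotopy fiber is simply connected. This suffices in (ii). Now apply Lemma 2.1.\hb

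\medskip
We shall use the following standard fact. Let $\Lambda$ be an isotropic submanifold of a symplectic manifold, and let $Y$ be a vector field tangent to $\Lambda$. Then $\iota_Y\omega$ annihilates $T\Lambda$. Hence, near any compact subset of $\Lambda$, there is a smooth function $F$ with
\begin{equation}\label{2.1}
F|_\Lambda=0,\qquad X_F|_\Lambda=Y.
\end{equation}

The next lemma is the usual logarithmic cut-off argument, in the form that we need.

\hd{Lemma 2.3.} {\it Let $(D,\omega)$ be a symplectic manifold with a Riemannian metric and a $1$-form $\lambda$. Let $Z\subset D$ be compact, and let $F$ be a smooth function near $Z$ with $F|_Z=0$. Let $A_1,\dots,A_m$ be symplectic embeddings of a neighborhood of $Z$ into $D$. For every $\delta>0$ and every neighborhood $U$ of $Z$, there is a smooth $\chi:D\to[0,1]$, compactly supported in $U$ and equal to $1$ near $Z$, such that each function $f=(\chi F)\circ A_i^{-1}$, extended by zero, satisfies
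$$|f|\le\delta,\qquad |X_f|\le\max_Z|dA_i\,X_F|+\delta,\qquad |\lambda(X_f)|\le\max_Z|\lambda(dA_i\,X_F)|+\delta.$$}

\hd{Proof.} Let $\rho$ be the distance to $Z$, so that $|F|\le c\rho$ near $Z$. For large $l$ choose smooth functions $\chi_l:D\to[0,1]$ with $\chi_l=1$ on $\{\rho\le2^{-l-1}\}$, $\chi_l=0$ on $\{\rho\ge2^{-l}\}$ and $|d\chi_l|\le c'2^l$, where $c'$ does not depend on $l$. Put
$$\chi=\frac1L\sum_{l=L+1}^{2L}\chi_l.$$
At each point at most one $d\chi_l$ is nonzero, so $|F|\,|d\chi|\le cc'/L$. Moreover
$$X_f\circ A_i=\chi\,dA_i\,X_F+F\,dA_i\,X_\chi .$$
As $L\to\infty$, the last term tends to zero uniformly and the support of $\chi$ shrinks to $Z$. The estimates follow by continuity.\hb

\section{An isotropic cone in an ellipsoid}

After a unitary change of coordinates, $P={\rm diag}(e^{2\pi\sqrt{-1}\,w_i/k})$ with integers $w_i$ prime to $k$. Choose $a_i\in\{1,\dots,k\}$ with $a_iw_i\equiv1\pmod k$. Fix an integer $N>kn$ and put
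\begin{equation}\label{3.1}
\beta_1=1,\quad\beta_2=\sqrt2,\quad b_i=N+i,\quad A_i=k(a_i\beta_1+b_i\beta_2),\qquad1\le i\le n.
\end{equation}
If $A_i/A_j$ is rational, then $a_ib_j=a_jb_i$, that is, $(a_i-a_j)N=a_ji-a_ij$. Since $N>kn$, this forces $a_i=a_j$ and $i=j$. Note also that $A_i/A_j\to1$ as $N\to\infty$.

Consider the ellipsoid
$$\Sg_0=\Big\{z\in\C^n\ \Big|\ \sum_{i=1}^n\frac{\pi|z_i|^2}{A_i}=1\Big\}$$
with the contact form $\alpha=\lambda_0|_{\Sg_0}$. Its Reeb flow is $\varphi^t(z)=(e^{2\pi\sqrt{-1}\,t/A_i}z_i)_i$. Its closed orbits are the $n$ coordinate circles $O_1,\dots,O_n$.

The group $\Gamma=G\times\R$ acts on $\Sg_0$ by the maps $\gamma=P^l\varphi^t$, and we call $t$ the {\it time} of $\gamma$. This action is free outside $\bigcup O_i$. Indeed, if $\gamma$ fixes a point with $z_i\ne0\ne z_j$, then $t$ is a rational multiple of both $A_i$ and $A_j$. Hence $t=0$, and then $P^l=I_{2n}$. We single out the two elements
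\begin{equation}\label{3.2}
g_1=P^{-1}\varphi^{\beta_1},\qquad g_2=\varphi^{\beta_2}.
\end{equation}

\hd{Lemma 3.1.} {\it Let $Z\subset\Sg_0$ be a finite union of smooth images of compact intervals or rectangles, and let $B\subset Z$ be closed. There is a contactomorphism $\psi$ which fixes $B$ pointwise and satisfies
$$\gamma\psi(z)\notin\psi(Z),\qquad\forall\,z\in Z\setminus B,\quad\forall\,\gamma\in\Gamma\setminus\{1\}.$$}

\hd{Proof.} The contactomorphisms fixing $B$ pointwise form a Baire space in the $C^\infty$ topology. Let $Z_1\subset Z\setminus B$ and $Z_2\subset Z\setminus Z_1$ be compact, and let $m$ be a positive integer. Consider the condition
\begin{equation}\label{3.3}
\psi(Z_1)\cap\gamma\psi(Z_2)=\emptyset\ \text{ for all $\gamma$ with time in $[-m,m]$},\qquad\psi(Z_1)\cap\bigcup_iO_i=\emptyset .
\end{equation}
It is an open condition on $\psi$, and we claim that it is dense.

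Given $\psi$, choose finitely many contact vector fields $Y_\nu$, supported away from $B\cup\psi(Z_2)$, which span the tangent space at each point of $\psi(Z_1)$. Let $\psi_s$ be $\psi$ followed by the time-one map of $\sum s_\nu Y_\nu$. Then $\psi_s=\psi$ on $B\cup Z_2$, and $s\mapsto\psi_s(z)$ is a submersion for small $s$ and $z$ near $Z_1$. The set $\Gamma\psi(Z)\cup\bigcup O_i$ is a countable union of smooth images of manifolds of dimension at most $3$. Since $2+3<2n-1$, the parametric transversality theorem shows that $\psi_s(Z_1)$ misses this set for almost every small $s$. This proves the claim.

Countably many products $Z_1\times Z_2$ cover all pairs $(z,z')$ with $z\in Z\setminus B$ and $z'\in Z\setminus\{z\}$. Choose $\psi$ satisfying (\ref{3.3}) for all these products and all $m$. Then $\gamma\psi(z)\ne\psi(z')$ for all such pairs and all $\gamma$. Finally $\gamma\psi(z)\ne\psi(z)$ for $\gamma\ne1$, because $\psi(z)\notin\bigcup O_i$.\hb

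\medskip
Let ${\bf B}$ be the open unit ball in $\R^3$. The following proposition is the geometric basis of the construction.

\hd{Proposition 3.2.} {\it There exist an isotropic embedding $\iota:\overline{\bf B}\to\Sg_0$, a compact set $K_0\subset{\bf B}$ which is star-shaped with respect to $0$, and two disjoint smooth compact arcs $T_1,T_2$ contained in $K=\iota(K_0)$, with the following properties.

(i) $g_1T_1\cup g_2T_2\subset K$.

(ii) Every $O_i$ meets $K$.

(iii) Suppose that $z\in K$ and $\gamma z\in K$, where $\gamma\ne1$ has time $t\ge0$. Then $z\in T_a$ for some $a\in\{1,2\}$, and $t\ge\beta_a$.}

\hd{Proof.} {\it Step 1. Marked points.} On $O_i$, the map $g_1^{a_i}g_2^{b_i}=P^{-a_i}\varphi^{A_i/k}$ is the identity, since $a_iw_i\equiv1\pmod k$. Starting from any point of $O_i$, apply $g_1$ exactly $a_i$ times and then $g_2$ exactly $b_i$ times. This gives a cycle of $a_i+b_i\ge2$ points, which we call {\it marked}. A marked point $p$ has {\it type} $a$ if the map applied to it is $g_a$, and we write $p^+=g_ap$ for its successor.

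The quotient $O_i/G$ is a closed orbit of length $A_i/k$. By (\ref{3.1}), the marked points project to distinct points of it, and the arc from a point $p$ of type $a$ to the next point $p^+$ has length $\beta_a$. Let $\Pi$ be the set of all marked points on all the $O_i$. The map $p\mapsto p^+$ is a permutation of $\Pi$.

\medskip
{\it Step 2. The arcs.} For each marked point $p\in O_i$ choose an index $j(p)\ne i$ such that $j(p^+)\ne j(p)$ for all $p$. This is possible because a cycle can be colored with $n-1\ge3$ colors. Choose a unit vector $u_p$ in the $j(p)$-th complex coordinate line. For distinct marked points $p,p'$, only countably many $\gamma$ send $p$ to $p'$. So we can choose the $u_p$ one after another in such a way that
\begin{equation}\label{3.4}
\gamma u_p\ne\pm u_{p'}\qquad\text{whenever }p\ne p'\text{ and }\gamma p=p'.
\end{equation}
For small $\delta>0$ put
$$\sigma_p=\{rp+su_p\in\Sg_0\mid r>0,\ |s|\le\delta\}.$$
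These arcs are pairwise disjoint. They are isotropic, since $\lambda_0$ vanishes on isotropic linear subspaces.

Suppose that $\gamma z=z'$ with $z\in\sigma_p\setminus\{p\}$ and $z'\in\sigma_{p'}$. The action of $\Gamma$ is diagonal and preserves the moduli of the coordinates. For small $\delta$ this gives $\gamma p=p'$ and $\gamma u_p=\pm u_{p'}$. By (\ref{3.4}) we have $p=p'$. Then $\gamma^2$ fixes $z\notin\bigcup O_i$, so $\gamma$ has time $0$. As $\gamma$ fixes $p$, it follows that $\gamma=1$. Note also that $\sigma_{p'}$ meets $\bigcup O_i$ only at $p'$. Hence an element $\gamma\ne1$ can send a point of $\bigcup\sigma_p$ into $\bigcup\sigma_p$ only if both points are marked.

Take two disjoint compact isotropic arcs in a Darboux chart. By Corollary 2.2 (i), a contactomorphism carries suitable disjoint interior subarcs of them onto the $\sigma_p$. We obtain disjoint isotropic arcs $T_1,T_2$ such that $T_a$ contains $\sigma_p$ for every $p$ of type $a$. Put $T=T_1\cup T_2$. After applying Lemma 3.1 with $Z=T$ and $B=\bigcup\sigma_p$, we may assume that
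\begin{equation}\label{3.5}
z,z'\in T,\quad\gamma\ne1,\quad\gamma z=z'\qquad\Longrightarrow\qquad z,z'\in\Pi .
\end{equation}

\medskip
{\it Step 3. The cone.} Put $T'=g_1T_1\cup g_2T_2$ and $W=T\cup T'$. By (\ref{3.5}) and the bijectivity of $p\mapsto p^+$, the arcs $g_1T_1$ and $g_2T_2$ are disjoint, and $T\cap T'=\Pi$.

Let $p$ have type $a$. Near $p^+$, the graph $W$ consists of the two arcs $\sigma_{p^+}$ and $g_a\sigma_p$. The vectors $p^+$, $u_{p^+}$ and $g_au_p$ lie in three different complex coordinate lines, so their real span is isotropic. The two arcs are therefore the coordinate axes of a small isotropic $2$-disc $\Delta_{p^+}$ in the intersection of this span with $\Sg_0$. We take these discs pairwise disjoint.

Draw the graph $W$ in ${\bf B}$. That is, choose an injective map $\mu:W\to{\bf B}$ which is a smooth embedding on each of the four arcs, and which agrees near $\Pi$ with an embedding of $\bigcup\Delta_p$ into ${\bf B}$. Let $\iota_0:\overline{\bf B}\to\Sg_0$ be any isotropic embedding; one exists in a Darboux chart because $3\le n-1$.

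By Corollary 2.2 (i), applied to the discs $\Delta_p$, there is a contactomorphism $\psi_1$ such that $\psi_1\iota_0\mu$ is the identity near $\Pi$. By Corollary 2.2 (ii), applied to $W\setminus\Pi$, there is a contactomorphism $\psi_2$ such that $\psi_2\psi_1\iota_0\mu$ is the identity on $W$. Put
$$\iota=\psi_2\psi_1\iota_0,\qquad K_0=\{s\mu(z)\mid z\in W,\ 0\le s\le1\}.$$
Then $K=\iota(K_0)$ contains $W$, which gives (i) and (ii). The set $K$ is a union of four smooth images of rectangles. Apply Lemma 3.1 with $Z=K$ and $B=W$, and compose $\iota$ with the resulting contactomorphism. We may then assume that
\begin{equation}\label{3.6}
z,z'\in K,\quad\gamma\ne1,\quad\gamma z=z'\qquad\Longrightarrow\qquad z,z'\in W .
\end{equation}

\medskip
{\it Step 4. Proof of (iii).} Let $z$ and $\gamma$ be as in (iii). By (\ref{3.6}) we can write $z=gx$ and $\gamma z=g'x'$ with $x\in T_a$, $x'\in T_{a'}$, $g\in\{1,g_a\}$ and $g'\in\{1,g_{a'}\}$. Thus $g'^{-1}\gamma g$ sends $x$ to $x'$.

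If $x\notin\Pi$, then (\ref{3.5}) gives $\gamma=g'g^{-1}$ and $x'=x$, so $a'=a$. Since $\gamma\ne1$ has non-negative time, we must have $g=1$ and $g'=g_a$. Hence $z\in T_a$ and $t=\beta_a$.

If $x\in\Pi$, then $x'\in\Pi$ by (\ref{3.5}). So $z$ and $\gamma z$ are marked points on the same circle $O_i$. Since marked points have distinct projections to $O_i/G$ and $G$ acts freely, we have $t>0$. By Step 1, $t\ge\beta_a$, where now $a$ denotes the type of $z$, and $z\in T_a$.\hb

\section{Proof of the main results}

We fix the data of Proposition 3.2 and write $T=T_1\cup T_2$ and $o=\iota(0)$.

\hd{The flow box and the return map.} The Reeb vector field is nowhere tangent to $\iota(\overline{\bf B})$. So $\iota({\bf B})$ lies in a hypersurface $D_0\subset\Sg_0$ transverse to the flow. The form $\lambda=\alpha|_{D_0}$ vanishes on $\iota({\bf B})$, and $\omega=d\lambda$ is symplectic. We use the metric induced from $\R^{2n}$.

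By Proposition 3.2 (iii), the map $(P^l,t,x)\mapsto P^l\varphi^t(x)$ is injective on $G\times[-\frac14,\frac14]\times K$. Hence it embeds $G\times[-\frac14,\frac14]\times\overline D$ for a small relatively compact open neighborhood $D$ of $K$ in $D_0$. We regard $(-\frac14,\frac14)\times D$ as a flow box in $\Sg_0/G$, and we let $R$ be the first return map of $D$ in $\Sg_0/G$. It is injective and is defined on a subset of $D$. Put $\Lambda=\iota({\bf B})\cap D$.

By (iii) again, the compact set $\{\varphi^t(x)\mid x\in T_a,\ \frac14\le t\le\beta_a-\frac14\}$ misses $GK$. Shrinking $D$, we may assume that it misses $G\overline D$. Then $R=g_a$ on $T_a$. Moreover, $R$ restricts to a symplectic embedding
$$M:V\to D$$
of an open neighborhood $V$ of $T$. Proposition 3.2 now yields
\begin{equation}\label{4.1}
M(T)\subset K,\qquad R^l(x)\notin K\quad\text{for all }x\in K\setminus T\text{ and }l\ge1,
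\end{equation}
whenever $R^l(x)$ is defined, and
\begin{equation}\label{4.2}
\text{every closed orbit in }\Sg_0/G\text{ meets }K.
\end{equation}

\hd{The collapsing maps.} By (\ref{2.1}) there is a function $F$ near $K$ which vanishes on $\Lambda$, such that $X_F|_\Lambda$ is the image under $\iota$ of the vector field $x\mapsto-x$. Its forward flow maps $K$ into itself and contracts $K$ to $o$.

Extend each $T_a$ to a slightly longer arc in $\Lambda$, with a parameter $s$ such that $T_a=\{|s|\le1\}$. Let $o_a$ be the point $s=0$. By (\ref{2.1}) there is a function $F_T$ near $T$ which vanishes on these arcs and has $X_{F_T}=-s\,\partial_s$ along them.

Fix a relatively compact open neighborhood $U_1\subset D$ of $K$. Let $\delta_0\in(0,1)$ be a constant, to be chosen later. For $j\ge1$ we shall choose neighborhoods $U_j$ of $K$ and $V_j$ of $T$, and cut-off functions $\chi_j$ and $\kappa_j$. They are compactly supported in $U_j$ and $V_j$, and equal to $1$ near $K$ and $T$, respectively. Let $s_j^\rho$ be the time-$\rho$ map of $\chi_jF$. Let $q_{j,+}^\rho$ and $q_{j,-}^\rho$ be the time-$\rho$ maps of $\kappa_jF_T$ and $(\kappa_jF_T)\circ M^{-1}$. We omit $\rho$ when $\rho=1$, and put
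$$S_j=s_1\circ\cdots\circ s_j,\qquad Q_j^\pm=q_{1,\pm}\circ\cdots\circ q_{j,\pm},\qquad S_0=Q_0^\pm={\rm id},$$
$$f_j=(\chi_jF)\circ S_{j-1}^{-1},\qquad f_j^+=(\kappa_jF_T)\circ S_j^{-1},\qquad f_j^-=(\kappa_jF_T)\circ M^{-1}\circ S_j^{-1}.$$

Whatever the cut-offs are, $S_j$ agrees near $K$ in $\Lambda$ with the homothety of ratio $e^{-j}$ in the coordinates $\iota$. So there is a constant $c$, independent of $j$ and of all these choices, such that
\begin{equation}\label{4.3}
dS_j(T_x\Lambda)\subset T\Lambda,\qquad|dS_j\,w|\le ce^{-j}|w|,\qquad\forall\,x\in K,\ w\in T_x\Lambda .
\end{equation}
The vectors $X_F$ along $K$ are tangent to $\Lambda$. The same holds for $X_{F_T}$ and $dM\,X_{F_T}$ along $T$, the latter because $M(T)\subset K$.

At step $j$ the maps $S_{j-1}$ and $Q^\pm_{j-1}$ are already defined, and we make four choices in the following order.

\begin{itemize}
\item[(a)] For $j\ge2$, choose $U_j\subset U_{j-1}$ within distance $1/j$ of $K$, such that $S_{j-1}(U_j)$ is within distance $e^{-j}$ of $S_{j-1}(K)$.
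\item[(b)] Choose $\chi_j$ by Lemma 2.3 with $Z=K$, the map $S_{j-1}$, and $\delta=\delta_0e^{-j}$. This defines $S_j$.
\item[(c)] Choose $V_j\subset V_{j-1}$, where $V_0=V$, within distance $1/j$ of $T$, such that $V_j\cup M(V_j)\subset U_j$.
\item[(d)] Choose $\kappa_j$ by Lemma 2.3 with $Z=T$, the maps $S_j$ and $S_j\circ M$, and $\delta=\delta_0e^{-j}$.
\end{itemize}

Recall that $\lambda$ vanishes on $T\Lambda$, and note that $S_j(U_j)=S_{j-1}(U_j)$. By (\ref{4.3}) and Lemma 2.3, after enlarging $c$, each $f\in\{f_j,f_j^+,f_j^-\}$ satisfies
\begin{equation}\label{4.4}
|f|\le\delta_0e^{-j},\qquad|\lambda(X_f)|\le\delta_0e^{-j},\qquad|X_f|\le ce^{-j},
\end{equation}
\begin{equation}\label{4.5}
{\rm supp}\,f\subset S_{j-1}(U_j)\subset U_1\cap\{x\mid{\rm dist}(x,o)\le ce^{-j}\}.
\end{equation}

\hd{Lemma 4.1.} {\it The sequences $S_j$ and $Q_j^\pm$ converge pointwise to maps $S,Q^\pm:D\to D$ with the following properties.

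(i) $S(K)=\{o\}$, and $S$ maps $D\setminus K$ bijectively onto $D\setminus\{o\}$.

(ii) $Q^+(T_a)=\{o_a\}$, and $Q^+$ maps $D\setminus T$ bijectively onto $D\setminus\{o_1,o_2\}$. The map $Q^-$ equals $MQ^+M^{-1}$ on $M(V)$ and the identity elsewhere. In particular, $Q^\pm$ maps $D\setminus K$ bijectively onto $D\setminus Q^\pm(K)$.

(iii) $R\circ Q^+=Q^-\circ R$, and the two sides have the same domain.}

\hd{Proof.} On $K$ we have $S_j\to o$. If $x\notin K$, then $x\notin U_j$ for some $j$, and $S_l(x)=S_{j-1}(x)$ for all $l\ge j$. So $S$ is defined. On any two points outside $K$ it agrees with a single diffeomorphism $S_l$, which fixes $o$. Hence $S$ is injective on $D\setminus K$ and does not take the value $o$ there. If $y\ne o$, then $y\notin S_{j-1}(U_j)$ for large $j$ by (\ref{4.5}). Thus $x=S_{j-1}^{-1}(y)$ lies outside $U_j$, and $S(x)=y$. This proves (i).

The same argument applies to $Q^+$, except for the surjectivity, which we check separately. Let $y\notin\{o_1,o_2\}$. Since $Q^+_j(T)$ shrinks to $\{o_1,o_2\}$, the point $x_j=(Q_j^+)^{-1}(y)$ lies outside $T$ for large $j$. We need $x_j\notin V_{j+1}$ for some $j$. To ensure this, we add to choice (c) the requirement that $Q_{j-1}^+(V_j)$ be within distance $e^{-j}$ of $Q^+_{j-1}(T)$. This is met by taking $V_j$ small, and it affects nothing above. Then $y\notin Q^+_j(V_{j+1})$ for large $j$, so $x_j\notin V_{j+1}$ and $Q^+(x_j)=y$. The description of $Q^-$ follows from $q_{j,-}=Mq_{j,+}M^{-1}$. The last assertion of (ii) holds because $T\cup M(T)\subset K$.

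For $x\in V$ we have $Q^+(x)\in V$, and (iii) follows from (ii). For $x\notin V$ we have $Q^+(x)=x$. If $R(x)$ is defined, then it lies outside $M(V)$ because $R$ is injective, so $Q^-$ fixes it.\hb

\hd{The hypersurface.} Put $t_m=\frac1{8(m+1)}$ for $m\ge0$. For $m\ge1$ choose a smooth function $\rho_m$ on $[t_m,t_{m-1}]$, with values in $[0,1]$, equal to $0$ near $t_{m-1}$ and to $1$ near $t_m$, such that $|\rho_m'|=O(m^2)$ and $|\rho_m''|=O(m^4)$. For $0<t<\frac14$ define diffeomorphisms $\Psi_t^\pm$ of $D$ by
\begin{equation}\label{4.6}
\Psi_t^\pm=\begin{cases}
{\rm id},&t\ge t_0,\\
S_{j-1}\circ s_j^{\rho_{2j-1}(t)}\circ(Q_{j-1}^\pm)^{-1},&t\in[t_{2j-1},t_{2j-2}],\\
S_j\circ q_{j,\pm}^{-\rho_{2j}(t)}\circ(Q_{j-1}^\pm)^{-1},&t\in[t_{2j},t_{2j-1}].
\end{cases}
\end{equation}
These formulas fit together smoothly, and $\Psi^\pm_{t_{2j}}=S_j\circ(Q_j^\pm)^{-1}$. Define a function $h$ on $(-\frac14,\frac14)\times D$ by $h(t,\cdot)=0$ for $t=0$ and for $|t|\ge t_0$, and by
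\begin{equation}\label{4.7}
h(\pm t,\cdot)=\begin{cases}
\pm\rho_{2j-1}'(t)\,f_j,&t\in[t_{2j-1},t_{2j-2}],\\
\mp\rho_{2j}'(t)\,f_j^\pm,&t\in[t_{2j},t_{2j-1}].
\end{cases}
\end{equation}
Write $X_h$ for the Hamiltonian vector field of $h(t,\cdot)$. By construction, the integral curves of $\partial_t+X_h$ in the region $\{\pm t>0\}$ are exactly the curves
\begin{equation}\label{4.8}
t\mapsto\big(t,\Psi^\pm_{|t|}(y)\big),\qquad y\in D.
\end{equation}

By (\ref{4.5}), $h$ vanishes near each point $(0,x)$ with $x\ne o$. So $h$ is $C^\infty$ outside $(0,o)$. On the $j$-th pair of time intervals, $|t|$ is comparable to $1/j$, and (\ref{4.4}) gives $|h|+|dh|=O(j^4e^{-j})$. Therefore
\begin{equation}\label{4.9}
|h|+|dh|=O(|t|^m)\qquad\text{for every }m .
\end{equation}
Thus $h$ is $C^1$, and $dh$ is differentiable also at $(0,o)$. Again by (\ref{4.4}),
\begin{equation}\label{4.10}
|h|+|\lambda(X_h)|\le c_1\delta_0,
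\end{equation}
where $c_1$ depends only on the functions $\rho_m$.

Let $Y$ be the Liouville vector field on $D$, defined by $\iota_Y\omega=\lambda$, and let $Y^s$ be its flow. Fix a relatively compact neighborhood $D'\subset D$ of $\overline{U_1}$. For $r$ close to $1$, $|t|<\frac14$ and $x\in D'$, put
$$\Theta(r,t,x)=\sqrt r\;\varphi^t\big(Y^{-\log r}(x)\big)\in\R^{2n}.$$
This is an embedding, and its $G$-translates have disjoint images. Since $(Y^s)^*\lambda=e^s\lambda$ and $\lambda(Y)=0$, we have
$$\Theta^*\lambda_0=r\,dt+\lambda .$$
The ellipsoid corresponds to $r=1$. For small $\delta_0$, replace this piece of $\Sg_0$ by the image of the graph $r=1+h(t,x)$, and make the same replacement in each $G$-translate. The result is a compact connected $G$-invariant $C^1$ hypersurface $\Sg$. It is $C^\infty$ outside the $k$ points $P^lv$, where $v=\Theta(1,0,o)$. By (\ref{4.9}), its unit normal is differentiable everywhere.

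In the coordinates $(t,x)$ on the graph we have $\lambda_0=(1+h)\,dt+\lambda$ and $\omega_0=dh\wedge dt+\omega$. The kernel of this $2$-form is spanned by $\partial_t+X_h$. By (\ref{4.10}), for small $\delta_0$,
$$\lambda_0(\partial_t+X_h)=1+h+\lambda(X_h)>0.$$
So the radial vector field is nowhere tangent to $\Sg$. The radial projection $\Sg\to S^{2n-1}$ is then a covering map, and hence a diffeomorphism. Thus $\Sg\in\Hs$. Up to an increasing reparametrization, the solutions of $\dot y=JN_\Sg(y)$ are the integral curves of $\partial_t+X_h$ in the modified boxes and the orbits of $\varphi^t$ elsewhere.

Finally, take $N$ in (\ref{3.1}) large and then $\delta_0$ small. After a dilation, which does not affect the number of closed characteristics, $\Sg$ lies in the shell $\{1-\epsilon<|z|<1+\epsilon\}$.

\hd{Characteristics in the box.} Along a characteristic in the box, $t$ increases strictly. We call its $D$-coordinates at $t=-t_0$ and $t=t_0$ its {\it entrance point} and its {\it exit point}.

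\hd{Proposition 4.2.} {\it (i) If the entrance point of a characteristic is $Q^-(x)$ with $x\notin K$, then the characteristic crosses the box without meeting $v$, and its exit point is $Q^+(x)$.

(ii) If the entrance point lies in $Q^-(K)$, then the characteristic passes through $v$, and its exit point lies in $Q^+(K)$. Every pair in $Q^-(K)\times Q^+(K)$ is the pair of entrance and exit points of exactly one characteristic crossing the box.}

\hd{Proof.} We determine the limits of the curves (\ref{4.8}) as $t\to0$.

Let $y=Q^\pm(x)$ with $x\notin K$. For large $j$ we have $x\notin U_j$ and $(Q^\pm_{j-1})^{-1}(y)=x$. The maps $s_j^\rho$ and $q_{j,\pm}^\rho$ fix $x$. So (\ref{4.6}) gives
$$\Psi_t^\pm(y)=S(x)\ne o\qquad\text{for all small }t>0.$$

Now let $y=Q^\pm(x)$ with $x\in K$. We claim that $(Q^\pm_{j-1})^{-1}(y)\in U_j$ for all $j$. If $y$ is $o_a$ (for the sign $+$) or $M(o_a)$ (for the sign $-$), this is clear, since $y$ lies in $K$ and is fixed by $Q^\pm_{j-1}$. Otherwise $y=Q^\pm_l(x)$ for all large $l$, and hence
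$$(Q^\pm_{j-1})^{-1}(y)=q_{j,\pm}\circ\cdots\circ q_{l,\pm}(x).$$
This point lies in $U_j$, because $x\in U_j$ and all the maps on the right are supported in $U_j$. The claim follows. By (\ref{4.6}), we have $\Psi^\pm_t(y)\in S_{j-1}(U_j)$ for $t\in[t_{2j},t_{2j-2}]$. So $\Psi_t^\pm(y)\to o$ as $t\to0$, by (\ref{4.5}).

The vector field $X_h$ is continuous, and it is smooth for $t\ne0$. Hence a characteristic crossing the box is precisely a curve (\ref{4.8}) in $\{t<0\}$ followed by a curve (\ref{4.8}) in $\{t>0\}$ with the same limit at $t=0$. Both assertions now follow from Lemma 4.1 (i) and (ii).\hb

\medskip
In $\Sg/G$, a characteristic with exit point $y$ enters the box again if and only if $R(y)$ is defined, and its next entrance point is then $R(y)$. Denote by $\bar v$ the image of $v$ in $\Sg/G$.

\hd{Proposition 4.3.} {\it There are two simple closed characteristics $\ell_1,\ell_2$ in $\Sg/G$ which meet exactly at $\bar v$. The closed characteristics in $\Sg/G$ are precisely the finite concatenations of $\ell_1$ and $\ell_2$. The lift of $\ell_1$ starting at $v$ ends at $Pv$, and the lift of $\ell_2$ starting at $v$ ends at $v$.}

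\hd{Proof.} By Lemma 4.1 (iii), the exit point $Q^+(x)$ is followed by the entrance point $Q^-(Rx)$. If $Rx\notin K$, then Proposition 4.2 (i) shows that the next exit point is $Q^+(Rx)$. Thus, as long as a characteristic avoids $\bar v$, its successive exit points are the images under $Q^+$ of an $R$-orbit in $D\setminus K$.

We first show that every closed characteristic passes through $\bar v$. If one avoided the box, it would be a closed orbit in $\Sg_0/G$ which misses $D$. If one met the box but avoided $\bar v$, then the injectivity of $Q^+$ on $D\setminus K$ would give a periodic orbit of $R$ contained in $D\setminus K$. Both cases contradict (\ref{4.2}).

Next consider a characteristic leaving $\bar v$. Its exit point is $Q^+(x)$ for some $x\in K$. If $x\notin T$, then by (\ref{4.1}) no point $R^l(x)$ with $l\ge1$ lies in $K$, so the characteristic never returns to $\bar v$. If $x\in T_a$, the exit point is $o_a$. The next entrance point is $M(o_a)=Q^-(M(o_a))$, which lies in $Q^-(K)$. By Proposition 4.2 (ii), the characteristic then returns to $\bar v$.

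So there are exactly two characteristic arcs from $\bar v$ to $\bar v$ which avoid $\bar v$ in between. Call them $\ell_1$ and $\ell_2$, where $\ell_a$ has exit point $o_a$. Outside $\bar v$ the characteristic line field is smooth. By uniqueness of its integral curves, $\ell_1$ and $\ell_2$ are simple and meet only at $\bar v$. A closed characteristic passes through $\bar v$ finitely many times per period, so it is a concatenation of them. Conversely, every concatenation is a $C^1$ solution, because the vector field is continuous.

Finally, (\ref{3.2}) gives $\varphi^{\beta_1}(o_1)=P(g_1o_1)\in PD$ and $\varphi^{\beta_2}(o_2)=g_2o_2\in D$. This proves the assertion about the lifts.\hb

\hd{Proof of Theorem 1.1.} Take $k=1$. The regularity and the position of $\Sg$ were established above. By Proposition 4.3, the image of a closed characteristic is $\ell_1$, $\ell_2$ or $\ell_1\cup\ell_2$, and each of the three occurs.\hb

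\hd{Proof of Theorem 1.2.} By Proposition 4.3, the closed characteristics on $\Sg$ are the closed directed paths in the following embedded graph. Its vertices are the points $P^lv$, $l\in\Z/k\Z$. For each $l$ it has one edge $E_l$ from $P^lv$ to $P^{l+1}v$, which lifts $\ell_1$, and one loop $L_l$ at $P^lv$, which lifts $\ell_2$.

A closed directed path which uses no edge $E_l$ has a single loop $L_l$ as its image. This gives $k$ images. A closed directed path which uses some $E_l$ uses all of them, and it may use any subset of the loops. This gives $2^k$ further images. Hence ${}^\#\T(\Sg)=2^k+k$.\hb

\hd{Proof of Theorem 1.3.} Take the hypersurface just constructed. The map $P$ sends $E_l$ to $E_{l+1}$ and $L_l$ to $L_{l+1}$. Since $k\ge2$, no single loop is invariant. The union of the cycle $\bigcup_lE_l$ with a set of loops is invariant if and only if this set is empty or contains all the loops. So exactly two closed characteristics are P-cyclic symmetric.\hb

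\end{document}
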